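\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\bi}{\bm{i}}

\title{The BMT Central Limit Theorem\\ without the Singleton Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Central Limit Theorem of Arizmendi, Mendoza and
Vazquez-Becerra for BMT independent random variables, for arbitrary digraphs and
with the original error term. One estimate, valid for every mixed moment,
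replaces the separate analysis of singletons, pairings and larger blocks, and it
yields their Poisson Limit Theorem as well. A brief verification of their
operator model is included.
\end{abstract}

\tableofcontents

\section{Introduction}

In a non-commutative probability space $(\cA,\varphi)$, a notion of independence
is a rule that recovers the mixed moments of several subalgebras from the
restriction of $\varphi$ to each of them. By Muraki's classification
\cite{Muraki}, five such rules come from natural products: the tensor, free,
Boolean, monotone and antimonotone ones.

Different rules can coexist in one family of algebras. M{\l}otkowski \cite{Mlo}
combined tensor and free independence along a graph, and Wysocza\'nski
\cite{Wys} combined Boolean and monotone independence along a partial order.
Arizmendi, Mendoza and Vazquez-Becerra \cite{AMV} then defined \emph{BMT
independence}, in which an arbitrary digraph prescribes a mixture of the Boolean,
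monotone and tensor rules. They realized it by operators on a Hilbert space and
proved a Central Limit Theorem (CLT) and a Poisson Limit Theorem. Their CLT
\cite[Theorem 5.3]{AMV} is the main subject of this paper. It expresses the
moments of $(a_1+\cdots+a_N)/\sqrt N$, up to $O(N^{-1/2})$, through the densities
of certain small digraphs in the independence graph.

Related mixtures have been studied since. C\'ebron, Oliveira Santos and Youssef
\cite{COSY} proved a CLT for mixtures of tensor and free independence. Jekel,
Oussi and Wysocza\'nski \cite{JOW} obtained general limit theorems for a mixture
of free, monotone and Boolean independence, which agrees with BMT independence
for partial orders but not for general digraphs. Gilliers and Jekel \cite{GJ}
used cumulants to extend BMT independence to all five rules; they gave a second
Hilbert space model and listed limit theorems among their open questions. The
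only earlier proof of the BMT CLT that we know is the original one.

That proof follows the usual scheme for algebraic central limit theorems, as in
\cite{SvW}. The mixed moments are sorted into classes, and each class has its own
argument. Those with a singleton vanish, those with few distinct indices are
negligible, and the remaining ones correspond to pairings and are shown to equal
$0$ or $1$. The Poisson theorem then receives a separate proof.

Our observation is that no such sorting is needed. Put $x_v=a_v/\sqrt N$. Then
every moment of $x_v$ is $O(1/N)$, just as for a rare event. A mixed moment of BMT
independent variables is a single product of such moments, so it loses a factor
$1/N$ each time the digraph separates two occurrences of a variable. This gives
one estimate for all mixed moments, equation \eqref{eq:key} below, and summing it
proves both limit theorems. Centering and pairings enter only when numbers are
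substituted into the final formula.

The two ingredients of this argument are not new. The loss of a factor $1/N$ is
used for Bernoulli variables in the proof of the Poisson theorem
\cite[Theorem 6.1]{AMV}. Describing a triangular array by the quantities
$N\varphi(x_v^n)$ is familiar from Speicher's limit theorem for free variables
\cite{Spe}, \cite[Lecture 13]{NS}, and \cite{JOW} also obtains central and
Poisson limits from a common statement. What we add is that together they give
the whole BMT CLT, error term included, directly from the definition of
independence. No cumulants are involved, and no result of \cite{AMV} is assumed.

Sections 2 and 3 contain the definitions and one elementary lemma. Section 4
checks the operator model and is not needed for the limit theorems. The CLT is
proved in Section 5 and the Poisson theorem in Section 6. Section 7 compares the
proofs and indicates an extension. Results of \cite{AMV} are numbered as in its
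arXiv version of September 2023.

\section{Set Partitions and Graphs}

This section fixes the combinatorial language, which is that of \cite{AMV} apart
from the terms \emph{word} and \emph{cut}.

\subsection{Set partitions and digraphs}

Write $[m]=\{1,\dots,m\}$. Let $P(m)$ be the set of partitions of $[m]$, and let
$P_2(m)$ consist of the \emph{pairings}, whose blocks all have two elements. The
number of blocks of $\pi$ is $\#(\pi)$. A partition $\theta$ \emph{refines} $\pi$
if each of its blocks lies in a block of $\pi$. In that case either $\theta=\pi$
or $\#(\theta)\geq\#(\pi)+1$.

Let $B$ and $C$ be distinct blocks of a partition. The block $B$ is \emph{nested
inside} $C$ if it lies between two consecutive elements of $C$. The two blocks
\emph{cross} if there are $k_1<k_2<k_3<k_4$ with $k_1,k_3$ in one of them and
$k_2,k_4$ in the other.

A \emph{digraph} is a pair $G=(V,E)$, where $E$ is a set of ordered pairs of
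distinct elements of $V$. Inclusion of digraphs means inclusion of both the
vertex sets and the edge sets.

\begin{defn}
The \emph{nesting-crossing graph} $G_\pi$ of $\pi\in P(m)$ has the blocks of
$\pi$ as vertices. It has an edge $(B,C)$ when $B$ is nested inside $C$ or $B$
and $C$ cross.\footnote{Definition 2.10 of \cite{AMV} has a misprint at this
point. We use the orientation given by Remark 2.11 and Example 2.12 there.}
\end{defn}

\subsection{The kernel notation}

Fix a digraph $G=(V,E)$. A \emph{word} is a map $\bi:[m]\to V$, written
$(i_1,\dots,i_m)$, and $i_k$ is its \emph{letter} at position $k$. We say that a
position $\ell$ \emph{cuts} a vertex $v$ if $i_\ell\neq v$ and
$(i_\ell,v)\notin E$.

\begin{defn}\label{def:ker}
Two positions lie in the same block of the \emph{kernel} $\ker[\bi]$ if they
carry the same letter. They lie in the same block of the \emph{subordinated
kernel} $\ker_G[\bi]$ if they carry the same letter $v$ and no position between
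them cuts $v$.
\end{defn}

Thus $\ker_G[\bi]$ refines $\ker[\bi]$. For a block $B$ of either partition, let
$i_B$ be the letter common to its positions. If $\pi=\ker[\bi]$, then
$G_{\pi(\bi)}$ denotes the copy of $G_\pi$ in which each vertex $B$ is renamed
$i_B$. Finally, $G_{\bi}$ denotes the subgraph of $G$ induced on the letters of
$\bi$.

The following lemma only translates between two notations. It is
\cite[Lemma 2.13]{AMV}, and we include a proof.

\begin{lem}\label{lem:graph}
If $\pi=\ker[\bi]$, then $\ker_G[\bi]=\pi$ if and only if
$G_{\pi(\bi)}\subseteq G_{\bi}$.
\end{lem}

\begin{proof}
For distinct blocks $B,C$, the pair $(B,C)$ is an edge of $G_\pi$ exactly when
there are $k<\ell<k'$ with $k,k'\in C$ and $\ell\in B$. Indeed, a nesting or a
crossing contains such a triple. Conversely, given a triple, we may take $k,k'$
consecutive in $C$. If $B$ lies between them it is nested inside $C$, and
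otherwise it crosses $C$.

Hence $G_{\pi(\bi)}\subseteq G_{\bi}$ says that $(i_\ell,i_k)\in E$ whenever
$k<\ell<k'$ and $i_k=i_{k'}\neq i_\ell$. In other words, no letter is cut between
two of its occurrences, which means $\ker_G[\bi]=\pi$.
\end{proof}

\section{BMT Independence}

We recall the rule for mixed moments from \cite[Definition 3.4]{AMV}. A
\emph{non-commutative probability space} $(\cA,\varphi)$ consists of a unital
complex algebra and a linear functional on it with $\varphi(1)=1$. Subalgebras
need not contain the unit. Given $a_1,\dots,a_m\in\cA$ and $B\subseteq[m]$, let
$a_B$ be the product of the $a_k$, $k\in B$, in increasing order of $k$, with
$a_\emptyset=1$.

\begin{defn}\label{def:bmt}
Subalgebras $(\cA_v)_{v\in V}$ are \emph{BMT independent} with respect to
$G=(V,E)$ if
\begin{equation}\label{eq:bmt}
\varphi(a_1\cdots a_m)=\prod_{B\in\ker_G[\bi]}\varphi(a_B)
\end{equation}
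for all $m\geq1$, all words $\bi:[m]\to V$ and all $a_k\in\cA_{i_k}$. Elements
$(x_v)_{v\in V}$ are BMT independent, with \emph{independence graph} $G$, if this
holds for the algebras $\operatorname{span}\{x_v^n:n\geq1\}$.
\end{defn}

\begin{exa}
Let $V=\{1,2\}$, $E=\{(2,1)\}$ and $\bi=(1,2,1,2)$. No position cuts the vertex
$1$, while positions $1$ and $3$ cut the vertex $2$. So
$\ker_G[\bi]=\{\{1,3\},\{2\},\{4\}\}$, and \eqref{eq:bmt} is the monotone rule
$\varphi(a_1a_2a_3a_4)=\varphi(a_1a_3)\varphi(a_2)\varphi(a_4)$.
\end{exa}

\section{Construction of BMT Algebras of Operators}

Here we verify the model of \cite[Theorem 4.4]{AMV}, which shows that BMT
independent variables exist for every digraph $G=([N],E)$.

For $v\in[N]$, let $H_v$ be a Hilbert space with a unit vector $\xi_v$. Let $I_v$
be its identity operator, $P_v$ the orthogonal projection onto $\mathbb C\xi_v$,
and $\varphi_v(A)=\langle A\xi_v,\xi_v\rangle$. Put $H=H_1\otimes\cdots\otimes H_N$,
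and let $\varphi$ be the vector state on $B(H)$ given by
$\xi_1\otimes\cdots\otimes\xi_N$. Define $\rho_u:B(H_u)\to B(H)$ by
\[
\rho_u(A)=T_1\otimes\cdots\otimes T_N,\qquad
T_v=\begin{cases}
A&\text{if }v=u,\\
I_v&\text{if }(u,v)\in E,\\
P_v&\text{otherwise.}
\end{cases}
\]
Since $I_v$ and $P_v$ are orthogonal projections fixing $\xi_v$, the map $\rho_u$
is a $*$-homomorphism and $\varphi\circ\rho_u=\varphi_u$.

\begin{thm}\label{thm:model}
The algebras $\rho_v(B(H_v))$, $v\in[N]$, are BMT independent in $(B(H),\varphi)$
with respect to $G$.
\end{thm}

\begin{proof}
Let $a_k=\rho_{i_k}(A_k)$ for $k\in[m]$. Let $r_v$ be the number of positions that
cut $v$. For $0\leq t\leq r_v$, let $B(v,t)$ be the set of positions that carry
the letter $v$ and are preceded by exactly $t$ of these cuts. By Definition
\ref{def:ker}, the non-empty sets $B(v,t)$ are the blocks of $\ker_G[\bi]$.

The $v$-th tensor factor of $a_k$ is $A_k$ if $i_k=v$, is $P_v$ if $k$ cuts $v$,
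and is $I_v$ otherwise. Also $P_vY\xi_v=\varphi_v(Y)\xi_v$, so
$\varphi_v(XP_vY)=\varphi_v(X)\varphi_v(Y)$ for all $X,Y\in B(H_v)$. Therefore
\[
\varphi(a_1\cdots a_m)
=\prod_{v=1}^N\varphi_v\bigl(A_{B(v,0)}P_vA_{B(v,1)}\cdots P_vA_{B(v,r_v)}\bigr)
=\prod_{v=1}^N\prod_{t=0}^{r_v}\varphi_v\bigl(A_{B(v,t)}\bigr).
\]
An empty set $B(v,t)$ contributes $1$, and a block $B=B(v,t)$ contributes
$\varphi(\rho_v(A_B))=\varphi(a_B)$. This is \eqref{eq:bmt}.
\end{proof}

Tensor models with projections go back to Lenczewski \cite{Len} and Franz
\cite{Franz}. The proof above rests on the same two factorizations as the one in
\cite{AMV}, and here our saving is only in the bookkeeping. Numbering the cuts
and allowing empty sets $B(v,t)$ removes the separate treatment of unused
vertices and of projections at the two ends of a product.

\section{BMT Central Limit Theorem}

We now prove the main theorem. Throughout the section, $m\geq1$ is fixed and
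$G=([N],E)$ is any digraph. For $\pi\in P(m)$, the density of copies of $G_\pi$
in $G$ is
\[
d(\pi,G)=N^{-\#(\pi)}
\sum_{\substack{\bi:[m]\to[N]\\ \ker[\bi]=\pi}}
\bm 1_{G_{\pi(\bi)}\subseteq G_{\bi}}.
\]
Given numbers $\kappa_1,\dots,\kappa_m$, we write
$\kappa_\pi=\prod_{B\in\pi}\kappa_{|B|}$.

\subsection{Central Limit Theorem}

\begin{prop}\label{prop:main}
Let $x_1,\dots,x_N$ be BMT independent with respect to $G$. Suppose that
$\kappa_1,\dots,\kappa_m\in\mathbb C$, $C\geq0$ and $\varepsilon\in[1/N,1]$
satisfy
\begin{equation}\label{eq:hyp}
|N\varphi(x_v^n)-\kappa_n|\leq C\varepsilon
\qquad\text{for all }v\in[N],\ n\in[m].
\end{equation}
Then
\[
\varphi\bigl[(x_1+\cdots+x_N)^m\bigr]
=\sum_{\pi\in P(m)}\kappa_\pi\,d(\pi,G)+O(\varepsilon),
\]
where the implied constant depends only on $m$, $C$ and
$\kappa_1,\dots,\kappa_m$.
\end{prop}

\begin{proof}
Take any word $\bi:[m]\to[N]$, and put $\pi=\ker[\bi]$ and $\theta=\ker_G[\bi]$.
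Then
\begin{equation}\label{eq:key}
N^{\#(\pi)}\varphi(x_{i_1}\cdots x_{i_m})
=N^{\#(\pi)-\#(\theta)}\prod_{B\in\theta}N\varphi\bigl(x_{i_B}^{|B|}\bigr)
=\kappa_\pi\,\bm 1_{\theta=\pi}+O(\varepsilon),
\end{equation}
uniformly in $\bi$. The first equality is \eqref{eq:bmt}. For the second, the
product has at most $m$ factors, so it equals $\kappa_\theta+O(\varepsilon)$ by
\eqref{eq:hyp}, and in particular it is bounded. Since $\theta$ refines $\pi$,
the power of $N$ in front of it is $1$ if $\theta=\pi$ and at most
$1/N\leq\varepsilon$ otherwise.

Divide \eqref{eq:key} by $N^{\#(\pi)}$ and sum over the words with kernel $\pi$.
There are at most $N^{\#(\pi)}$ of them, so by Lemma \ref{lem:graph} the result
is $\kappa_\pi\,d(\pi,G)+O(\varepsilon)$. Summing over $\pi\in P(m)$ finishes the
proof.
\end{proof}

\begin{thm}[BMT central limit theorem]\label{thm:clt}
Let $a_1,\dots,a_N$ be BMT independent with respect to $G$. Assume that
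$\varphi(a_v)=0$, $\varphi(a_v^2)=1$ and $|\varphi(a_v^n)|\leq C$ for all
$v\in[N]$ and $n\in[m]$. Then
\[
\varphi\left[\left(\frac{a_1+\cdots+a_N}{\sqrt N}\right)^m\right]
=\sum_{\pi\in P_2(m)}N^{-m/2}
\sum_{\substack{\bi:[m]\to[N]\\ \ker[\bi]=\pi}}
\bm 1_{G_{\pi(\bi)}\subseteq G_{\bi}}
\;+\;O(N^{-1/2}),
\]
where the implied constant depends only on $m$ and $C$.
\end{thm}

\begin{proof}
Put $x_v=a_v/\sqrt N$. The number $N\varphi(x_v^n)=N^{1-n/2}\varphi(a_v^n)$ is $0$
for $n=1$, is $1$ for $n=2$, and has modulus at most $CN^{-1/2}$ for
$3\leq n\leq m$. So Proposition \ref{prop:main} applies with
$\varepsilon=N^{-1/2}$ and $\kappa_n=\bm 1_{n=2}$. For this choice
$\kappa_\pi=\bm 1_{\pi\in P_2(m)}$, and a pairing has $m/2$ blocks.
\end{proof}

As the constant does not depend on $G$, the theorem applies to any sequence of
digraphs $G_N$, and to every $m$ when the moments of all orders are uniformly
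bounded. This is the full statement of \cite[Theorem 5.3]{AMV}.

\subsection{Further properties}

\begin{exa}
Suppose that $G$ has $e$ edges and that $s$ unordered pairs of vertices are
joined in both directions. The nesting-crossing graphs of the three pairings of
$[4]$ have two vertices and, respectively, no edge, one edge and two opposite
edges. The fourth moment in Theorem \ref{thm:clt} is therefore
$1+(e+2s)/N^2+O(N^{-1/2})$. For empty digraphs, total orders and complete
digraphs it tends to $1$, $3/2$ and $3$. These are the fourth moments of the
standardized symmetric Bernoulli, arcsine and Gaussian laws.
\end{exa}

\begin{rem}\label{rem:centering}
The proof of Theorem \ref{thm:clt} works as soon as $\varphi(a_v)=O(N^{-1})$ and
$\varphi(a_v^2)=1+O(N^{-1/2})$ uniformly in $v$, since \eqref{eq:hyp} still holds
with a larger constant. In this situation mixed moments with a singleton need not
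vanish. So the singleton condition is not used, even implicitly.
\end{rem}

\section{Poisson Limit Theorem}

A second substitution in Proposition \ref{prop:main} gives
\cite[Theorem 6.1]{AMV}.

\begin{thm}\label{thm:poisson}
Fix $\lambda\geq0$, and let $N\geq\lambda$. Let $a_1,\dots,a_N$ be BMT
independent with respect to $G=([N],E)$, each with distribution
$(1-\frac{\lambda}{N})\delta_0+\frac{\lambda}{N}\delta_1$. Then, for every
$m\geq1$,
\[
\varphi\bigl[(a_1+\cdots+a_N)^m\bigr]
=\sum_{\pi\in P(m)}\lambda^{\#(\pi)}\,d(\pi,G)+O(N^{-1}),
\]
where the implied constant depends only on $m$ and $\lambda$.
\end{thm}

\begin{proof}
We have $N\varphi(a_v^n)=\lambda$ for every $n\geq1$. Apply Proposition
\ref{prop:main} with $x_v=a_v$, $\kappa_n=\lambda$, $C=0$ and $\varepsilon=1/N$.
\end{proof}

Compound Poisson limits are obtained in the same way. If $\delta_1$ is replaced
by a probability measure $\nu$ with finite moments, one takes
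$\kappa_n=\lambda\int t^n\,d\nu(t)$.

\section{Concluding Remarks}

Both limit theorems have been derived from the single estimate \eqref{eq:key}. We
end with two comments on what this saves and how far it reaches.

\begin{enumerate}[(1)]
\item In \cite{AMV}, the CLT requires the singleton condition (Proposition 5.1),
the evaluation of moments indexed by pairings (Proposition 5.2), a bound for
partitions with fewer than $m/2$ blocks, and the identification of the surviving
partitions with pairings. The Poisson theorem requires a further expansion, over
partitions and their refinements. Proposition \ref{prop:main} takes the place of
all five steps. What we keep from the original proof of the CLT is the grouping
of words by their kernel and the translation in Lemma \ref{lem:graph}.

\item The argument carries over to the bigraph independence of Gilliers and
Jekel. By \cite[Definitions 1.2 and 1.4]{GJ}, variables that are independent with
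respect to a bigraph $\mathcal G$ on $[N]$ satisfy
\[
\varphi(x_{i_1}\cdots x_{i_m})
=\sum_{\theta\in\mathcal P(\bi,\mathcal G)}\ \prod_{B\in\theta}K_{|B|}(x_{i_B}),
\]
where $K_n$ is the $n$-th free cumulant and $\mathcal P(\bi,\mathcal G)$ is a
certain set of refinements of $\ker[\bi]$. The difference $K_n(x)-\varphi(x^n)$
is a fixed linear combination of products of at least two moments of $x$, so
\eqref{eq:hyp} implies $NK_n(x_v)=\kappa_n+O(\varepsilon)$. The second equality
in \eqref{eq:key}, with cumulants in place of moments, then applies to each
$\theta$. It gives Proposition \ref{prop:main}, and hence both limit theorems,
with $\bm 1_{\pi\in\mathcal P(\bi,\mathcal G)}$ in place of
$\bm 1_{G_{\pi(\bi)}\subseteq G_{\bi}}$. This addresses the first question in
\cite[Section 1.4]{GJ} at the level of moments only. It does not cover general
measures with unbounded support, which that question singles out as the main
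difficulty.
\end{enumerate}

\end{document}
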